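\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\CC{\underline{\mathbb C}}
\def\cc{{\mathbf c}}
\newcommand{\vp}{\varphi}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\pa}{\partial}
\newcommand{\zbar}{\bar z}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Diagrams and harmonic maps in arbitrary rank]{Diagrams and harmonic maps in arbitrary rank}
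\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $k$, a harmonic map of finite uniton number from a Riemann surface to $G_k(\C^n)$ is obtained from a reducible one by at most $\max\{0,n-2k+1\}$ forward replacements, and that this bound is optimal. The Burstall--Wood method of increasing the isotropy order, previously carried out for $k\le5$, works in every rank and needs at most $k-1$ replacements for each increase. We prove the corresponding theorem, again with the optimal bound, for all real and quaternionic Grassmannians, and we find the largest possible rank of each term of a harmonic sequence. The proofs use a formal pseudo-differential operator which is nilpotent exactly when the uniton number is finite.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Results}
A harmonic map from a Riemann surface $M$ to the Grassmannian $G_k(\C^n)$ can be viewed as a rank $k$ subbundle $\vp$ of $M\times\C^n$. New harmonic maps are made from it by \emph{forward replacement}, which exchanges a suitable holomorphic subbundle of $\vp$ for its image under the second fundamental form. F.~E.~Burstall and J.~C.~Wood \cite{BW} used this to describe the harmonic $2$-spheres in $G_k(\C^n)$ for $k\le5$. Their method is to increase the \emph{isotropy order} by replacements until the map becomes \emph{reducible}; it is then built from a harmonic map of smaller rank and a holomorphic subbundle. A.~Bahy-El-Dien and Wood \cite{BEW1,BEW2} treated the real and quaternionic subbundles of rank $2$, that is, maps into $G_2(\R^n)$ and quaternionic projective space. See \cite{JJ1,JJ2} for recent applications of their work.

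R.~Pacheco and Wood \cite[Theorems 2.12, 2.13 and 2.28]{PW} extended these descriptions to harmonic maps of finite uniton number from any Riemann surface, with the same restrictions on the rank. The restrictions arise because further \emph{nilpotent cycles} have to be found, case by case, as the rank grows. In this paper we remove the restrictions and determine how many replacements are needed.

(i) For all $k$ and $n$, \emph{a harmonic map $M\to G_k(\C^n)$ of finite uniton number is obtained from a reducible one by at most $\max\{0,n-2k+1\}$ forward replacements, and this bound is attained} (Theorem \ref{main}). One rule serves in every rank: replace the kernel of the first return map. This rule reaches a reducible map in the least possible number of steps. It also \emph{increases the isotropy order within $k-1$ steps} (Proposition \ref{raise}), and $k-1$ cannot be lowered (Example \ref{ex}).

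(ii) For all $k$, \emph{a harmonic map of finite uniton number and finite isotropy order into a real or quaternionic Grassmannian is obtained from a reducible map into the same Grassmannian by alternate forward and backward replacements}. Their number, which is even, obeys the same bound, and the largest even number allowed is attained (Theorem \ref{real}).

(iii) The Gauss bundles of a harmonic map of finite uniton number satisfy the sharp inequalities $\rk G^{(i)}(\vp)\le(n+1-i)/2$ for $1\le i\le n$. In particular, \emph{the uniton number is finite if and only if $G^{(n)}(\vp)=0$} (Theorem \ref{ranks}). The first cases are the reducibility theorems of J.~Ramanathan \cite{R} for $G_2(\C^4)$ and A.~R.~Aithal \cite{A} for $G_2(\C^5)$.

(iv) We collect the cycles of the basic diagram of $\vp$ into one \emph{return operator} $P$, and show that \emph{the uniton number is finite if and only if $P^k=0$} (Theorem \ref{criterion}). This single identity takes the place of the separate nilpotent cycles of \cite{PW}.

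Harmonic maps into Grassmannians of any rank can be constructed by other methods; see \cite{BS,Wolf,Wood,U,FS,SW,SW2}. In particular, the mere existence of a sequence as in (i), with no bound on its length and no control of the isotropy order, follows for all $k$ from Theorem \ref{wolfson} below. The known bounds on the uniton number count a different kind of step: for maps into $\CP^{n-1}$ the uniton number is at most $2$, whereas $n-1$ replacements may be needed.

Three of our arguments have classical models. The dimension count in Proposition \ref{count} is a non-commutative version of the count of minimal indices of a transfer function \cite{F}. The proof of Proposition \ref{raise} resembles the saturation of lattices of R.~G\'erard and A.~H.~M.~Levelt \cite{GL}. The step in Proposition \ref{double} is analogous to M.~Kneser's passage to a neighbouring lattice \cite{K}.

\subsection{Background}\label{background}
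The facts recalled here are in \cite{BW} and \cite[\S\S1.2, 1.4, 2.2]{PW}. Throughout, $M$ is a connected Riemann surface and $z$ is a local complex coordinate. We identify maps into Grassmannians with subbundles of $\CC^n=M\times\C^n$, and write $\pi_\psi$ for orthogonal projection onto a subbundle $\psi$.

For orthogonal subbundles $\psi,\chi$, the \emph{second fundamental forms} are the bundle maps $A'_{\psi,\chi}=\pi_\chi\circ\pa_z|_\psi$ and $A''_{\psi,\chi}=\pi_\chi\circ\pa_{\zbar}|_\psi$. They satisfy $A''_{\chi,\psi}=-(A'_{\psi,\chi})^*$. As in the diagrams of \cite{BW}, we call $A'_{\psi,\chi}$ the \emph{arrow} $\psi\to\chi$. Put $A'_\psi=A'_{\psi,\psi^\perp}$ and $A''_\psi=A''_{\psi,\psi^\perp}$. A subbundle $\al$ of $\vp$ is \emph{holomorphic} if it is closed under $\pi_\vp\circ\pa_{\zbar}$. Equivalently, the arrow $\vp\ominus\al\to\al$ vanishes, that is, $\vp\ominus\al$ is antiholomorphic. For the map $\vp$ under discussion we abbreviate
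$$
b=A'_\vp:\vp\to\vp^\perp,\qquad a=A'_{\vp^\perp}:\vp^\perp\to\vp .
$$
Harmonicity of $\vp$ is equivalent to holomorphicity of $b$, to antiholomorphicity of $A''_\vp$, and to harmonicity of $\vp^\perp$. Kernels and images of holomorphic or antiholomorphic bundle maps are always completed to subbundles by filling out zeros.

Let $\vp$ be harmonic and let $\al$ be a holomorphic subbundle of $\vp$ with $ab(\al)\subseteq\al$. Put
$$
\be=\vp\ominus\al,\qquad\ga=b(\al),\qquad R=\vp^\perp\ominus\ga .
$$
Then $\ga$ is holomorphic in $\vp^\perp$, and
\begin{equation}\label{zero}
\text{the arrows }\ \be\to\al,\quad\al\to R,\quad\ga\to\be,\quad R\to\ga\ \text{ vanish.}
\end{equation}
The bundle $\al\oplus\ga$ is a uniton for $\vp$, so $\wt\vp=\be\oplus\ga$ is harmonic. It is the \emph{forward replacement} of $\al$. We call the replacement \emph{strict} if $ab(\al)=0$; this is the condition imposed in \cite{BW,PW}. The sequences in our theorems consist of strict replacements, while our lower bounds hold for all replacements.

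Reversing the orientation of $M$ interchanges $A'$ and $A''$ and defines \emph{backward replacement}. If a forward replacement preserves the rank, then taking adjoints in \eqref{zero} shows that it is undone by backward replacement of $\ga\subseteq\wt\vp$. Each of these two replacements is strict exactly when the arrow $\ga\to\al$ vanishes.

The choice $\al=\vp$ gives the \emph{Gauss bundle} $G'(\vp)=\image A'_\vp$; similarly $G''(\vp)=\image A''_\vp$. Iterating these gives the \emph{harmonic sequence} $G^{(i)}(\vp)$, $G^{(-i)}(\vp)$ $(i\ge0)$. The map $\vp$ is \emph{$\pa'$-reducible} if $\rk G'(\vp)<\rk\vp$, and \emph{$\pa''$-reducible} if $\rk G''(\vp)<\rk\vp$. For $\vp\neq0$ we set
\begin{align*}
\delta'(\vp)&=\inf\{i\ge0:G^{(i)}(\vp)\text{ is $\pa'$-reducible}\},\\
\delta''(\vp)&=\inf\{i\ge0:G^{(-i)}(\vp)\text{ is $\pa''$-reducible}\}.
\end{align*}

The \emph{isotropy order} of $\vp$ is the largest $r\in\{1,2,\ldots,\infty\}$ with $\vp\perp G^{(i)}(\vp)$ for $1\le i\le r$. It does not depend on the orientation \cite[Lemma 3.1]{BW}. If $r$ is finite, the \emph{first return map}
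$$
\cc=\cc(\vp)=\pi_\vp\circ A'_{G^{(r)}(\vp)}\circ\cdots\circ A'_{G^{(1)}(\vp)}\circ A'_\vp
$$
is a non-zero holomorphic endomorphism of $\vp$. If $r=\infty$, we put $\cc=0$. Since $ab=\cc$ for $r=1$ and $ab=0$ for $r>1$, \emph{the bundle $\ker\cc$ can always be forward replaced, and this replacement is strict}.

A harmonic map has \emph{finite uniton number} if it has an extended solution which is polynomial in the spectral parameter $\lambda$. This holds for every harmonic map from $S^2$ \cite{U}. The property survives reversal of the orientation (replace $\lambda$ by $\lambda^{-1}$ and multiply by a power of $\lambda$) and replacements of either kind. We shall use it through the following result, due to J.~G.~Wolfson \cite{Wolf} for $M=S^2$.

\begin{theorem}[{\cite[Theorem 3.5]{PW}}]\label{wolfson}
A harmonic map $\vp:M\to G_k(\C^n)$ has finite uniton number if and only if $G^{(i)}(\vp)=0$ for some $i\ge0$.
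\end{theorem}

\subsection{Pseudo-differential operators}\label{psdo}
By elliptic regularity, harmonic maps and their holomorphic subbundles are real-analytic. Fix a coordinate disc $U$, and let $K$ be the field of fractions of the ring of complex-valued real-analytic functions on $U$. We identify a real-analytic subbundle $\psi$ with the subspace $\pi_\psi K^n$ of $K^n$. An inclusion between such subbundles which holds over $K$ holds on all of $M$.

Let $\cE$ be the ring of formal series $\sum_{i\le m}f_i\pa^i$ with $f_i\in K$, multiplied by the rule $\pa^if=\sum_{j\ge0}\binom ij(\pa_z^jf)\pa^{i-j}$; see, for example, \cite[\S4]{SeW}. If $f_m\ne0$, then $m$ is the \emph{order} of the series and $f_m$ is its \emph{leading coefficient}. Orders add and leading coefficients multiply, and a geometric series inverts any non-zero element. Thus $\cE$ is a skew field. Let $\cD\subset\cE$ be the subring of polynomials in $\pa$, and $\cO\subset\cE$ the subring of elements of order at most $0$.

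We regard the columns $\cE^n$ as a \emph{right} vector space over $\cE$. Its elements are series $\sum_{i\le m}s_i\pa^i$ with $s_i\in K^n$, so they too have orders and leading coefficients. We write $\psi\cE$, $\psi\cD$, $\psi\cO$ for the elements of $\cE^n$, $\cD^n$, $\cO^n$ with all $s_i$ in $\psi$. Bundle maps act $\cE$-linearly through the coefficients. Left multiplication by $\pa$ is also $\cE$-linear, and is given by
\begin{equation}\label{left}
\pa(s\,\pa^i)=s\,\pa^{i+1}+(\pa_zs)\,\pa^i .
\end{equation}
So, if $\psi\perp\chi$, the restriction of $\pi_\chi\pa$ to $\psi\cE$ is the arrow $\psi\to\chi$. On the other hand, $D_\psi=\pi_\psi\pa:\psi\cE\to\psi\cE$ raises orders by one and preserves leading coefficients. It is therefore injective, and so invertible.

For a right $K$-subspace $V\subseteq\cE^n$, let $\sigma_m(V)\subseteq K^n$ be the space of coefficients of $\pa^m$ in the elements of $V$ of order at most $m$. Filtering by order gives
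\begin{equation}\label{graded}
\dim_K(V'/V)=\sum_m\bigl(\dim\sigma_m(V')-\dim\sigma_m(V)\bigr)
\end{equation}
whenever $V\subseteq V'$ and $V$ contains all elements of $V'$ of sufficiently low order. If $X$ is an $\cE$-subspace, then $\sigma_m(X)$ is independent of $m$, and we denote it by $\sigma(X)$. Elements of $X$ whose leading coefficients form a basis of $\sigma(X)$ are independent over $\cE$, and they span $X$ by successive approximation. Hence $\dim_K\sigma(X)=\dim_\cE X$.

\section{The return operator and finite uniton number}

\subsection{The return operator}
Let $\vp:M\to G_k(\C^n)$ be harmonic. On $\cE^n=\vp\cE\oplus\vp^\perp\cE$ we have $\pa=D+A$, where $D=D_\vp\oplus D_{\vp^\perp}$ and $A$ has the two off-diagonal blocks $a$ and $b$. The operator $L=-D^{-1}A$ interchanges the two summands. For $\xi\in\vp\cE$ and $\eta\in\vp^\perp\cE$ it is characterized by
\begin{equation}\label{char}
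\pa(\xi+L\xi)\in\vp\cE,\qquad\pa(\eta+L\eta)\in\vp^\perp\cE .
\end{equation}
We define the \emph{return operator} of $\vp$ to be the $\cE$-linear map
$$
P=L^2|_{\vp\cE}=D_\vp^{-1}\,a\,D_{\vp^\perp}^{-1}\,b:\vp\cE\to\vp\cE ,
$$
and we put $\La=\vp\cO$. The corresponding objects for a harmonic map $\wt\vp$ carry a tilde.

Let $D_z=\pi_\vp\pa_z\pi_\vp+\pi_{\vp^\perp}\pa_z\pi_{\vp^\perp}$, acting on $K^n$. By \eqref{left} we have $D^{-1}s=\sum_{j\ge0}(-1)^j(D_z^js)\pa^{-j-1}$, and so
\begin{equation}\label{series}
Ps=\sum_{i,j\ge0}(-1)^{i+j}\bigl(D_z^i\,a\,D_z^j\,b\,s\bigr)\,\pa^{-i-j-2}\qquad(s\in\vp).
\end{equation}
In the language of \cite{PW}, this is a generating function for the cycles of the diagram $\vp\rightleftarrows\vp^\perp$ which leave $\vp$ at once and return to it once.

\begin{lemma}\label{leading}
If $\vp$ has infinite isotropy order, then $P=0$. If it has finite isotropy order $r$, then
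$$
Ps\equiv(-1)^{r-1}\cc(s)\,\pa^{-r-1}\mod\La\pa^{-r-2}\qquad(s\in\vp).
$$
In both cases, $\sigma(\ker P)\subseteq\ker\cc\subseteq\ker ab$ and\/ $\image ab\subseteq\sigma(\image P)$.
\end{lemma}

\begin{proof}
Put $F_0=0$ and $F_j=G^{(1)}(\vp)+\cdots+G^{(j)}(\vp)$. For $j<r$ we have $\pa_zF_j\subseteq F_{j+1}\subseteq\vp^\perp$. So on $F_j$ we have $a=0$ and $D_z=\pa_z$. By induction, for $j<r$,
$$
D_z^jbs\equiv A'_{G^{(j)}(\vp)}\circ\cdots\circ A'_\vp(s)\mod F_j .
$$
Hence $aD_z^jbs=0$ for $j<r-1$, and $aD_z^{r-1}bs=\cc(s)$ if $r$ is finite. All the statements now follow from \eqref{series}.
\end{proof}

In particular, the isotropy order is at least $r$ if and only if $P\La\subseteq\La\pa^{-r-1}$. The next lemma says that a rank-preserving replacement leaves $P$ the same up to conjugacy, and changes only the lattice $\La$.

\begin{lemma}\label{replace}
Let $\wt\vp=\be\oplus\ga$ be obtained from $\vp$ by forward replacement of $\al$. Put $\La'=\be\cO\oplus\al\cO\pa$, so that $\La\subseteq\La'\subseteq\La\pa$. Define $S:\vp\cE\to\wt\vp\cE$ by $S\xi=\pi_{\wt\vp}(\xi+L\xi)$. Then
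\begin{enumerate}
\item[(i)] $S\xi=\pi_\be\xi-D_\ga^{-1}\pi_\ga b\,\xi$;
\item[(ii)] $S$ is surjective, $S\La'=\wt\La$, and\/ $\ker S=(\al\cap\ker b)\cE\subseteq\ker P$;
\item[(iii)] $\wt LS\xi=\pi_RL\xi+\pi_\al P\xi$, and\/ $\wt PS=SP$.
\end{enumerate}
In particular, $S$ is bijective if the replacement preserves the rank.
\end{lemma}

\begin{proof}
Put $\eta=L\xi$, $\zeta=L\eta=P\xi$ and $\eta'=L\zeta$, and denote components by subscripts. Thus $S\xi=\xi_\be+\eta_\ga$. The $\ga$-component of $\pa(\xi+\eta)$ is zero by \eqref{char}. As there is no arrow $R\to\ga$, this reads $D_\ga\eta_\ga+\pi_\ga b\xi=0$, which is (i). Part (ii) follows from (i), because $b$ maps $\al$ onto $\ga$.

For (iii), we use \eqref{zero} and \eqref{char} to get
\begin{align*}
\pi_R\,\pa(\xi_\be+\eta+\zeta_\al)&=\pi_R\,\pa(\xi+\eta)=0,\\
\pi_\al\,\pa(\xi_\be+\eta+\zeta_\al)&=\pi_\al\,\pa(\eta+\zeta)=0,\\
\pi_\be\,\pa(\eta_R+\zeta+\eta'_\ga)&=\pi_\be\,\pa(\eta+\zeta)=0,\\
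\pi_\ga\,\pa(\eta_R+\zeta+\eta'_\ga)&=\pi_\ga\,\pa(\zeta+\eta')=0 .
\end{align*}
Now apply \eqref{char} to $\wt\vp$, whose complement is $\al\oplus R$. The first two equations say that $\wt L(\xi_\be+\eta_\ga)=\eta_R+\zeta_\al$. The last two say that $\wt L(\eta_R+\zeta_\al)=\zeta_\be+\eta'_\ga=S\zeta$.
\end{proof}

\subsection{Relations and reducibility}
By a \emph{relation} of $\vp$ we mean an element $\xi\in\vp\cD$ with $L\xi\in\vp^\perp\cD$ and $P\xi=0$. Note that $P\xi=0$ is equivalent to $aL\xi=0$. Relations measure how far $\vp$ is from being reducible.

\begin{lemma}\label{relations}
Let $\vp\ne0$ be harmonic.
\begin{enumerate}
\item[(i)] $\delta'(\vp)$ is the least order of a non-zero relation of $\vp$, and is infinite if there is none.
\item[(ii)] If $\wt\vp$ is obtained from $\vp$ by a rank-preserving forward replacement of $\al$, then $\delta'(\vp)-1\le\delta'(\wt\vp)\le\delta'(\vp)$. If, moreover, $\al\supseteq\sigma(\ker P)$, then $\delta'(\wt\vp)=\delta'(\vp)-1$.
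\end{enumerate}
\end{lemma}

\begin{proof}
Consider a rank-preserving forward replacement, with notation as in the last proof. If $\xi$ is a relation, then so is $S\xi$, by Lemma \ref{replace}(iii). Conversely, suppose that $S\xi$ is a relation. Then $P\xi=0$, and $S\xi=\xi_\be+\eta_\ga$ and $\wt LS\xi=\eta_R$ are polynomial in $\pa$. Hence so is $b\xi_\al=-D_\ga\eta_\ga-\pi_\ga b\xi_\be$. Since $b$ is injective on $\al$, it follows that $\xi$ is a relation.

Thus $S$ gives a bijection between the relations of $\vp$ and those of $\wt\vp$. Since $S\La'=\wt\La$, it lowers the order of $\xi$ by one if the leading coefficient of $\xi$ lies in $\al$, and otherwise preserves the order. So (ii) follows from (i).

To prove (i), let $d(\vp)$ be the least order of a non-zero relation. As $L$ lowers orders, the relations of order $0$ are the non-zero elements of $\ker b$. So $d(\vp)=0$ if and only if $\vp$ is $\pa'$-reducible. If it is not, the above with $\al=\vp$ gives $d(\vp)=d(G'(\vp))+1$. These two properties characterize $\delta'$.
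\end{proof}

Put $\nu=\dim_\cE\ker P$ and $\rho=\dim_\cE\image P=k-\nu$. The space $P\La\pa^2$ is contained in $\image P\cap\La$, and it contains every element of $\image P$ of sufficiently low order. So the \emph{excess}
$$
e(\vp)=\dim_K\bigl((\image P\cap\La)/P\La\pa^2\bigr)
$$
is a non-negative integer. All our bounds in terms of $n$ come from the following inequality.

\begin{proposition}\label{count}
Let $\vp:M\to G_k(\C^n)$ be any harmonic map, $k\ge1$. Then $\delta'(\vp)$ is finite if and only if $\nu\ge1$, and in that case
\begin{equation}\label{ineq}
e(\vp)+\nu\,\bigl(\delta'(\vp)-1\bigr)\le n-2k .
\end{equation}
In particular, if $\delta'(\vp)$ is finite, it is at most $\max\{0,n-2k+1\}$.
\end{proposition}

\begin{proof}
If $\nu=0$, there is no non-zero relation and $\delta'(\vp)=\infty$. Suppose that $\nu\ge1$. For a large integer $d$, let
$$
V_d=\{\xi\in\vp\cD\cap\La\pa^d:\ L\xi\in\vp^\perp\cD\}.
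$$
This is the kernel of the right $K$-linear map $\vp\cD\cap\La\pa^d\to\vp^\perp\cD/D(\vp^\perp\cD)$ induced by $b$. By \eqref{graded}, the source has dimension $k(d+1)$ and the target has dimension $n-k$. Hence
\begin{equation}\label{lower}
\dim_KV_d\ge k(d+1)-(n-k).
\end{equation}
We now bound the image and the kernel of the map $DP=-aL:V_d\to\vp\cD$.

Put $\rho_j=\dim\sigma_j(P\La\pa^2)$ for $j\le0$. By \eqref{graded}, $e(\vp)=\sum_{j\le0}(\rho-\rho_j)$, a finite sum. The image of $V_d$ lies in $\vp\cD\cap DP\La\pa^d$. So its non-zero elements have orders $m$ between $0$ and $d-1$, and those of order $m$ have leading coefficients in $\sigma_{m-d+1}(P\La\pa^2)$. For large $d$, the image therefore has dimension at most
$$
\sum_{j=1-d}^0\rho_j=\rho d-e(\vp).
$$

The kernel consists of the relations of order at most $d$. Since $\rho<k$, comparison with \eqref{lower} shows that it is non-zero for large $d$. Thus $\delta=\delta'(\vp)$ is finite. The non-zero elements of the kernel have orders between $\delta$ and $d$, and leading coefficients in $\sigma(\ker P)$. So the kernel has dimension at most $\nu(d+1-\delta)$. Altogether,
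$$
k(d+1)-(n-k)\le\rho d-e(\vp)+\nu(d+1-\delta),
$$
which is \eqref{ineq}. If $\delta\ge1$, it gives $\delta-1\le n-2k$.
\end{proof}

\begin{theorem}\label{criterion}
A harmonic map $\vp:M\to G_k(\C^n)$ has finite uniton number if and only if $P^k=0$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{replace} to $\wt\vp=G'(\vp)$. If $P$ is nilpotent, so is $\wt P$, since $S$ is surjective. Conversely, if $\wt P^m=0$, then $SP^m=0$, and so $P^{m+1}=0$ because $\ker S\subseteq\ker P$.

It follows that $P$ is nilpotent if the harmonic sequence terminates. Conversely, if $P$ is nilpotent, every non-zero $G^{(i)}(\vp)$, $i\ge0$, has $\nu\ge1$. By Proposition \ref{count}, some later Gauss bundle then has smaller rank, so the sequence terminates. Now use Theorem \ref{wolfson}, and the fact that a nilpotent endomorphism of a $k$-dimensional space over a skew field has zero $k$th power.
\end{proof}

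By Lemma \ref{leading}, the leading term of the identity $P^k=0$ is the nilpotency of the first return map, which was proved in \cite[Theorem 4.10]{APW}.

\subsection{Increasing the isotropy order}
For $k=2$, the following is \cite[Proposition 2.9]{PW}. For $k\le5$ it replaces the case analysis in \cite[\S\S2.3--2.5]{PW}.

\begin{proposition}\label{raise}
Let $\vp:M\to G_k(\C^n)$ be a harmonic map of finite uniton number and finite isotropy order $r$. Put $\psi_0=\vp$, and let $\psi_{i+1}$ be obtained from $\psi_i$ by forward replacement of\/ $\ker\cc(\psi_i)$. Then the isotropy orders of the $\psi_i$ are non-decreasing, and that of $\psi_{k-1}$ is greater than $r$.
\end{proposition}

\begin{proof}
Consider the first step, with $\al=\ker\cc$ and $\wt\vp=\psi_1$. By Lemma \ref{leading},
\begin{equation}\label{PL}
P\La'\subseteq\La\pa^{-r-1}\subseteq\La'\pa^{-r-1}.
\end{equation}
Applying $S$ gives $\wt P\wt\La\subseteq\wt\La\pa^{-r-1}$, so $\wt\vp$ has isotropy order at least $r$. The same argument applies at each step where the isotropy order is finite. Once it is infinite it stays so, since $P=0$ implies $\wt P=0$.

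Suppose that $\wt\vp$ has isotropy order exactly $r$. We claim that, for $j\ge1$,
\begin{equation}\label{claim}
\sigma(\image P^j)\subseteq\ker\cc\quad\Longrightarrow\quad\sigma(\image\wt P^{j-1})\subseteq\ker\wt\cc .
\end{equation}
Let $\wt x\in\image\wt P^{j-1}\cap\wt\La$, and write $\wt x=Sx$ with $x\in\La'$. Then $x\in\image P^{j-1}+\ker S$, and $\ker S\subseteq\ker P$, so $Px\in\image P^j$. By \eqref{PL}, $(Px)\pa^{r+1}$ lies in $\image P^j\cap\La$. Its coefficient of $\pa^0$ lies in $\al$ by hypothesis, so $(Px)\pa^{r+2}\in\La'$. Applying $S$ gives $\wt P\wt x\in\wt\La\pa^{-r-2}$. By Lemma \ref{leading}, the coefficient of $\pa^0$ in $\wt x$ lies in $\ker\wt\cc$. This proves \eqref{claim}.

By Theorem \ref{criterion}, $\image P^{k-1}\subseteq\ker P$, so $\sigma(\image P^{k-1})\subseteq\ker\cc$. If $\psi_0,\ldots,\psi_{k-1}$ all had isotropy order $r$, then $k-1$ applications of \eqref{claim} would give $\psi_{k-1}\subseteq\ker\cc(\psi_{k-1})$. This is impossible for a map of finite isotropy order.
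\end{proof}

\begin{example}\label{ex}
Let $f:M\to\CP^{n-1}$ be a full holomorphic map. One exists on every $M$: compose the Veronese curve with a non-constant meromorphic function. The line bundles $f_i=G^{(i)}(f)$, $0\le i\le n-1$, are mutually orthogonal, and the only non-zero arrows between them are $f_i\to f_{i+1}$. Put $f_i=0$ for all other $i$.

Let $I\subseteq\{0,\ldots,n-1\}$ be a non-empty set containing no two consecutive integers, and put $\vp_I=\bigoplus_{i\in I}f_i$. Its second fundamental form is the direct sum of the holomorphic maps $A'_{f_i}$, so $\vp_I$ is harmonic. We have $G^{(j)}(\vp_I)=\bigoplus_{i\in I}f_{i+j}$ for every integer $j$. Hence $\vp_I$ has finite uniton number, its isotropy order is finite if $|I|\ge2$, and
\begin{equation}\label{deltaI}
\delta''(\vp_I)=\min I,\qquad\delta'(\vp_I)=n-1-\max I .
\end{equation}

These maps show that \emph{no choice of forward replacements improves on the number $k-1$ in Proposition \ref{raise}}. Let $k\ge2$, $I=\{0,r+1,\ldots,(k-1)(r+1)\}$ and $n>(k-1)(r+2)$. Then $\vp_I$ has isotropy order $r$ and $\cc^{k-1}\ne0$. So $P^{k-1}\La$ contains an element of order $-(k-1)(r+1)$. Make any $m<k-1$ forward replacements. They preserve the rank, by Lemma \ref{relations}(ii), since $\delta'(\vp_I)\ge k-1$. By Lemma \ref{replace}, their effect is to change $\La$ to a lattice $\La_m$ with $\La\subseteq\La_m\subseteq\La\pa^m$. If the isotropy order had increased, we would have
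$$
P^{k-1}\La\subseteq\La_m\pa^{-(k-1)(r+2)}\subseteq\La\pa^{m-(k-1)(r+2)},
$$
which forces $m\ge k-1$.
\end{example}

We can now extend \cite[Theorem 4.2]{BW} and \cite[Theorem 2.28]{PW} to every rank, with the optimal number of steps.

\begin{theorem}\label{main}
Let $1\le k\le n$, and let $\vp:M\to G_k(\C^n)$ be a harmonic map of finite uniton number. Then there are harmonic maps $\vp_0,\ldots,\vp_N:M\to G_k(\C^n)$, with
$$
N\le\max\{0,\,n-2k+1\},
$$
which have the following properties.
\begin{enumerate}
\item[(i)] $\vp_0$ is $\pa''$-reducible. Equivalently, $\vp_0=\psi\oplus h$, where $\psi$ is harmonic of rank less than $k$ (possibly zero) and $h$ is a holomorphic subbundle of $(\psi\oplus G''(\psi))^\perp$.
\item[(ii)] $\vp_N=\vp$.
\item[(iii)] Each $\vp_{i+1}$ is obtained from $\vp_i$ by a strict forward replacement.
\item[(iv)] If $\vp$ has finite isotropy order, the isotropy orders $r_i$ of the $\vp_i$ satisfy $r_0\ge\cdots\ge r_N$, and $r_i>r_{i+k-1}$ for $0\le i\le N-k+1$.
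\end{enumerate}
One can take $N=\delta''(\vp)$, and no shorter sequence of replacements in $G_k(\C^n)$ leads from a $\pa''$-reducible map to $\vp$. For every $M$, $k$ and $n$ there is a $\vp$ which needs $\max\{0,n-2k+1\}$ steps.
\end{theorem}

\begin{proof}
By Theorem \ref{criterion} and Proposition \ref{count}, $\delta'(\vp)\le\max\{0,n-2k+1\}$. Define $\psi_0=\vp,\psi_1,\ldots$ by forward replacing the kernel of the first return map at each step. As long as $\delta'(\psi_i)\ge1$, the map $A'_{\psi_i}$ is injective, so the next step preserves the rank. By Lemmas \ref{leading} and \ref{relations}(ii), that step lowers $\delta'$ by one. So we reach a $\pa'$-reducible map after exactly $\delta'(\vp)$ strict, rank-preserving replacements. Proposition \ref{raise} describes the isotropy orders along the way.

Now carry this out with the orientation of $M$ reversed. We get $N=\delta''(\vp)$ strict, rank-preserving backward replacements leading from $\vp$ to a $\pa''$-reducible map $\vp_0$. Their inverses are strict forward replacements, and these give (ii)--(iv). The equivalence in (i) is the reduction theorem \cite[Theorem 4.1]{BW}: one takes $h=\ker A''_{\vp_0}$, and $\psi$ is then the backward replacement of $h$.

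By Lemma \ref{relations}(ii) for the reversed orientation, a rank-preserving replacement of either kind changes $\delta''$ by at most one. So at least $\delta''(\vp)$ steps are needed. Finally, if $n\ge2k-1$, take $I=\{n-2k+1,n-2k+3,\ldots,n-1\}$ in Example \ref{ex}. Then $\vp_I$ has rank $k$, and $\delta''(\vp_I)=n-2k+1$ by \eqref{deltaI}.
\end{proof}

\begin{remark}
(i) The map $\psi$ again has finite uniton number. So the theorem describes all harmonic maps of finite uniton number, by induction on the rank.

(ii) For parts (i)--(iii), the hypothesis on the uniton number was used only to know that $\delta''(\vp)$ is finite. Hence, if an \emph{arbitrary} harmonic map can be obtained from a $\pa''$-reducible one by replacements in $G_k(\C^n)$, then it can be obtained from one by at most $\max\{0,n-2k+1\}$ strict forward replacements.
\end{remark}

\section{Applications}

\subsection{The length of the harmonic sequence}
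To make Theorem \ref{wolfson} quantitative, we need to follow $\delta'$ through a Gauss transform which may lower the rank.

\begin{lemma}\label{grow}
If $\vp$ is harmonic and $G''(\vp)\ne0$, then $\delta'(G''(\vp))\ge\delta'(\vp)+1$.
\end{lemma}

\begin{proof}
The bundle $G''(\vp)=\vp^\perp\ominus\ker a$ is antiholomorphic in $\vp^\perp$, so its second fundamental form is the restriction of $a$. Hence it is not $\pa'$-reducible, and its Gauss bundle is $\chi=\image a\subseteq\vp$. It therefore suffices to show that $\delta'(\chi)\ge\delta'(\vp)$.

Put $Z=\vp\ominus\chi$. The arrow $\vp^\perp\to Z$ vanishes by the definition of $\chi$, and $Z\to\chi$ vanishes since $\chi$ is holomorphic in $\vp$. Let $\xi$ be a non-zero relation of $\chi$. Let $\eta=\eta_Z+\eta_\perp\in Z\cD\oplus\vp^\perp\cD$ be its image under the operator $L$ of $\chi$. Then $\pa(\xi+\eta)\in\chi\cE\subseteq\vp\cE$, so the operator $L$ of $\vp$ sends $\xi+\eta_Z$ to $\eta_\perp$. Also $a\eta_\perp=\pi_\chi\pa\eta_\perp=\pi_\chi\pa\eta=0$. Thus $\xi+\eta_Z$ is a relation of $\vp$, of the same order as $\xi$. Now apply Lemma \ref{relations}(i).
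\end{proof}

\begin{theorem}\label{ranks}
Let $\vp:M\to G_k(\C^n)$ be a harmonic map of finite uniton number. Then
$$
\rk G^{(i)}(\vp)\le\Bigl\lfloor\frac{n+1-i}2\Bigr\rfloor\qquad(1\le i\le n).
$$
For every $M$ and $n$, there is a $\vp$ for which equality holds for all these $i$. A harmonic map $\vp:M\to G_k(\C^n)$ has finite uniton number if and only if $G^{(n)}(\vp)=0$.
\end{theorem}

\begin{proof}
Suppose that $G^{(i)}(\vp)$ has rank $m\ge1$. Lemma \ref{grow} for the reversed orientation gives $\delta''(G^{(i)}(\vp))\ge i\ge1$. By Theorem \ref{main} applied to $G^{(i)}(\vp)$, we get $i\le n-2m+1$, as required. Equality holds for the map $f_0\oplus f_2\oplus f_4\oplus\cdots$ of Example \ref{ex}. The last statement follows from the case $i=n$ and Theorem \ref{wolfson}.
\end{proof}

For $n=4$ the theorem gives $\rk G^{(2)}(\vp)\le1$, and for $n=5$ it gives $\rk G^{(3)}(\vp)\le1$. These are the results of Ramanathan and Aithal mentioned in the introduction; cf.\ \cite[\S2.1 and Proposition 2.8]{PW}.

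\subsection{Real and quaternionic Grassmannians}
In this setting we must choose the replacements so as to preserve a symmetry. We use two subbundles defined by the return operator. For a harmonic map $\vp$, put
$$
X=\ker P\cap\image P,\qquad X^+=\ker P+\image P .
$$

\begin{lemma}\label{holo}
The spaces $\sigma(X)$ and $\sigma(X^+)$ define holomorphic subbundles of $\vp$ over the whole of $M$.
\end{lemma}

\begin{proof}
Let $\pa_{\zbar}$ act on $\cE^n$ through the coefficients. Write $\pa_{\zbar}=\bar D+\bar A$, where $\bar D$ is diagonal and $\bar A$ is off-diagonal with respect to $\vp\oplus\vp^\perp$. Harmonicity gives $[\bar D,A]=[D,\bar A]=0$. The diagonal part of $[\pa,\pa_{\zbar}]=0$ gives $[D,\bar D]=-[A,\bar A]$. Using $DL=-A$, we find
\begin{align*}
D[\bar D,L]&=[D,\bar D]L-[\bar D,A]=-A\bar AL+\bar AAL,\\
D[\bar AL,L]&=\bar ADL^2-DL\bar AL=-\bar AAL+A\bar AL .
\end{align*}
So $\nabla=\bar D+\bar AL$ commutes with $L$. It preserves $\vp\cE$, and hence $\ker P$ and $\image P$. It also preserves $\La$, and acts on the coefficient of $\pa^0$ as $\bar D$. Thus $\sigma(X)$ and $\sigma(X^+)$ are closed under $\bar D$.

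Take a holomorphic frame of $\vp$ over $U$, so that $\bar D$ becomes $\pa_{\zbar}$. Take the basis of either space which is in reduced echelon form. The $\zbar$-derivative of a basis vector lies in the space and has zero pivot entries, so it vanishes. Now an element $g_1/g_2$ of $K$ with zero $\zbar$-derivative is meromorphic. Indeed, near any point we may write $g_1,g_2$ as convergent power series in $z$ and $w=\zbar$. Their quotient is independent of $w$, so it equals $g_1(z,w_0)/g_2(z,w_0)$ for generic $w_0$. Hence both spaces are spanned by meromorphic sections, and they define holomorphic subbundles over $U$ on filling out zeros.

It remains to see that these subbundles agree on overlaps. Shrinking $U$ only extends the scalars. A change of coordinate replaces $\pa$ by $g\pa$ with $0\neq g\in K$. This leaves $\cE$ and its orders unchanged, and multiplies leading coefficients by powers of $g$. It multiplies both $D$ and $A$ on the left by $g$, so it does not alter $L$.
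\end{proof}

Let $J:\C^n\to\C^n$ be a conjugate-linear isometry with $J^2=1$ or $J^2=-1$. The $J$-invariant $k$-planes form a totally geodesic submanifold $G_k^J$ of $G_k(\C^n)$. If $J^2=1$, this is $G_k(\R^n)$. If $J^2=-1$, we take $k$ and $n$ even, and it is the quaternionic Grassmannian $G_{k/2}({\mathbb H}^{n/2})$. For a harmonic map into $G^J_k$ we have $G''(\vp)=JG'(\vp)$. So the two kinds of reducibility coincide, and we simply say \emph{reducible}.

The bilinear form $(v,w)=\langle v,Jw\rangle$ is symmetric if $J^2=1$ and skew if $J^2=-1$. The annihilator of a subbundle $\psi$ is $(J\psi)^\perp$. For orthogonal $\psi,\chi$ we have $JA''_{\psi,\chi}=A'_{J\psi,J\chi}J$, and the arrow $J\chi\to J\psi$ is minus the transpose of the arrow $\psi\to\chi$.

Let $p\mapsto p^\dagger$ be the formal adjoint on $\cE$, that is, the anti-automorphism which fixes $K$ and sends $\pa$ to $-\pa$. Extend the bilinear form to $\cE^n$ by $(vp,wq)=p^\dagger(v,w)q$ for $v,w\in K^n$ and $p,q\in\cE$. Then $\pa$ is skew-adjoint. If $\vp$ is $J$-invariant, then $\vp\cE$ and $\vp^\perp\cE$ annihilate each other, so $D$ and $A$ are skew-adjoint too. Hence
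$$
(Lx,Dy)=(Ax,y)=-(x,Ay)=(x,DLy).
$$
So $P$ is self-adjoint for the form $\omega(x,y)=(x,Dy)=(x,\pa y)$ on $\vp\cE$. Therefore $\ker P$ and $\image P$ are $\omega$-orthogonal, and
\begin{equation}\label{omega}
\omega(X,X^+)=\omega(X^+,X)=0 .
\end{equation}

\begin{proposition}\label{double}
Let $\vp:M\to G^J_k$ be harmonic, and suppose that $\al=\sigma(X)$ has rank $s\ge1$.
\begin{enumerate}
\item[(a)] If $\al\cap\ker b=0$, then a strict forward replacement followed by a strict backward replacement, both rank-preserving, gives a harmonic map $\wh\vp:M\to G^J_k$ with $e(\wh\vp)=e(\vp)+2s$.
\item[(b)] Otherwise $\vp$ is reducible and is an orthogonal sum $\psi\oplus h\oplus Jh$. Here $\psi$ is a $J$-invariant harmonic map (possibly zero) obtained from $\vp$ by two replacements, and $h$ is a non-zero holomorphic subbundle of $(\psi\oplus G''(\psi))^\perp$ with $A'_{h,Jh}=0$.
\end{enumerate}
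\end{proposition}

\begin{proof}
Taking leading coefficients in \eqref{omega} shows that $\al$ annihilates $\sigma(X^+)$. Since $X^+$ has dimension $k-s$, we get $\sigma(X^+)=\vp\ominus J\al$. In particular, $\al\perp J\al$. By Lemmas \ref{leading} and \ref{holo}, $\al$ is a holomorphic subbundle of $\ker ab$.

\smallskip
(a) Let $\wt\vp$ be the forward replacement of $\al$. This is strict and preserves the rank. Put $\epsilon=\wt\vp\ominus\sigma(\wt X^+)$, an antiholomorphic subbundle of $\wt\vp$. By Lemma \ref{leading}, it is orthogonal to $\image\wt a\wt b$. So it lies in the kernel of $(\wt a\wt b)^*=A''_{\wt\vp^\perp}\circ A''_{\wt\vp}$. Let $\wh\vp$ be obtained from $\wt\vp$ by the strict backward replacement of $\epsilon$.

\emph{We first describe $\epsilon$.} Put $\mu=\vp\ominus(\al\oplus J\al)$, $\ga=b(\al)$ and $V=J\al\oplus\ga$, so that $\wt\vp=\mu\oplus V$. By Lemma \ref{replace}, $\wt X^+=SX^+$. Since $\mu\subseteq\sigma(X^+)$, Lemma \ref{replace}(i) gives $\mu\subseteq\sigma(\wt X^+)$. If
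\begin{equation}\label{x}
x=u\,\pa+x_0+\text{(terms of negative order)}\in X,
\end{equation}
then $u\in\al$, and $Sx\equiv\pi_{\mu\oplus J\al}x_0-bu$ modulo terms of negative order. Every $u\in\al$ occurs in some such $x$. Counting dimensions, we get $\sigma(\wt X^+)=\mu\oplus\theta$, where $\theta\subseteq V$ has rank $s$ and is spanned by the vectors $\pi_{J\al}x_0-bu$. Thus $\epsilon=V\ominus\theta$, and $J\epsilon$ is the annihilator of $\theta$ in $JV=\al\oplus J\ga$.

\emph{Next we show that $A''_{\wt\vp}(\epsilon)=J\theta$}, or equivalently that $A'_{J\wt\vp}(J\epsilon)=\theta$. For $u,u'\in\al$ we have $(bu,bu')=-(u,abu')=0$, so $\ga\perp J\ga$. Hence there is an orthogonal decomposition
$$
\CC^n=\mu\oplus V\oplus JV\oplus R',\qquad R'=\vp^\perp\ominus(\ga\oplus J\ga),
$$
and $J\wt\vp=\mu\oplus JV$. By \eqref{zero}, the arrows $\al\to R'$, $J\ga\to\ga$ and $R'\to\ga$ vanish. So does $J\ga\to R'$, by transposing the last of these. The arrow $\al\to\ga$ is invertible over $K$, and so is its transpose $J\ga\to J\al$. It follows that $A'_{J\wt\vp}$ maps $JV$ isomorphically onto $V$. As $\theta$ is the annihilator of $J\epsilon$ in $V$, it is enough to prove that $(v,\pa_zv')=0$ for all $v,v'\in J\epsilon$.

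Write $v=u+w$ and $v'=u'+w'$ with $u,u'\in\al$ and $w,w'\in J\ga$. Choose $x,x'\in X$ as in \eqref{x} for $u,u'$. Since $v$ and $v'$ annihilate $\theta$, we have $(w,bu')=(u,x_0')$ and $(bu,w')=(x_0,u')$. Also $(w,\pa_zw')=0$, because $J\ga\to\ga$ vanishes. Therefore
\begin{align*}
(v,\pa_zv')&=(u,\pa_zu')+(w,bu')-(bu,w')\\
&=(u,\pa_zu')+(u,x_0')-(x_0,u').
\end{align*}
Since $(u,u')=0$, this is minus the coefficient of $\pa^2$ in
$$
\omega(x,x')=\bigl(u\,\pa+x_0+\cdots,\ u'\pa^2+(\pa_zu'+x_0')\,\pa+\cdots\bigr).
$$
It vanishes by \eqref{omega}. We conclude that $\wh\vp=\mu\oplus\theta\oplus J\theta$, which is $J$-invariant of rank $k$.

\emph{Finally we compute the excess.} For any rank-preserving forward replacement of a subbundle $\al$ of a harmonic map $\vp$, we claim that
\begin{equation}\label{excess}
e(\wt\vp)-e(\vp)=\dim\bigl(\al\cap\sigma(\image P)\bigr)+\dim\bigl(\al\cap\sigma(\ker P)\bigr)-\dim\al .
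\end{equation}
Indeed, $S$ identifies $(\wt P,\wt\La)$ with $(P,\La')$. For an $\cE$-subspace $Y$ of $\vp\cE$, the coefficient of $\pa$ identifies $(Y\cap\La')/(Y\cap\La)$ with $\al\cap\sigma(Y)$. So passing from $\La$ to $\La'$ enlarges $\image P\cap\La$ by $\dim(\al\cap\sigma(\image P))$ dimensions. It enlarges $P\La$, and so $P\La\pa^2$, by $\dim\al-\dim(\al\cap\sigma(\ker P))$ dimensions. This proves \eqref{excess}.

In our case, \eqref{excess} gives $e(\wt\vp)=e(\vp)+s$. Further, $\wt\vp$ is obtained from $\wh\vp$ by forward replacement of $J\theta$, whose image under $A'_{\wh\vp}$ is $\epsilon$. Let $\wh S$ be the corresponding isomorphism. Suppose that some $y\in\wh X^+$ of order $1$ had leading coefficient $y_1\in J\theta$. By Lemma \ref{replace}(i), $\wh Sy\in\wt X^+$ would have order $0$, and its leading coefficient would have the non-zero component $-A'_{\wh\vp}(y_1)$ in $\epsilon$. This contradicts $\epsilon\perp\sigma(\wt X^+)$. So $J\theta\cap\sigma(\wh X^+)=0$, and \eqref{excess} gives $e(\wt\vp)=e(\wh\vp)-s$. Hence $e(\wh\vp)=e(\vp)+2s$.

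\smallskip
(b) Put $\al_0=\al\cap\ker b$, a non-zero holomorphic subbundle of $\vp$. Let $u,u'\in\al_0$, and choose $x,x'\in X$ with $x-u$ and $x'-u'$ of negative order. Since $u,u'\in\ker P$, equation \eqref{omega} gives
$$
(u,u')\,\pa+(u,\pa_zu')=\omega(u,u')=\omega(x-u,x'-u').
$$
The right-hand side has negative order, so $(u,\pa_zu')=0$. Thus, with $h=J\al_0$, the arrow $\al_0\to h$ vanishes. The arrow $h\to\al_0$ also vanishes, since $\al_0$ is holomorphic in $\vp$.

Put $\psi=\vp\ominus(h\oplus Jh)$. We have shown that $\pa_z\al_0\subseteq\al_0\oplus\psi$, and applying $J$ gives $\pa_{\zbar}h\subseteq h\oplus\psi$. So $h$ is holomorphic in $\psi^\perp$. Also $h$ is antiholomorphic in $\vp$, so the arrow $h\to\psi$ vanishes; that is, $h\perp G''(\psi)$. Forward replacement of $\al_0$ turns $\vp$ into $\psi\oplus h$, and backward replacement of $h$ then gives $\psi$. Hence $\psi$ is harmonic.
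\end{proof}

\begin{theorem}\label{real}
Let $G^J_k\subseteq G_k(\C^n)$ be a real or quaternionic Grassmannian, and let $\vp:M\to G^J_k$ be a harmonic map of finite uniton number and finite isotropy order. Then there are an even number $N\le\max\{0,n-2k+1\}$ and harmonic maps $\vp_0,\ldots,\vp_N:M\to G_k(\C^n)$ such that
\begin{enumerate}
\item[(i)] $\vp_i$ has values in $G^J_k$ for all even $i$, and $\vp_0$ is reducible;
\item[(ii)] $\vp_N=\vp$;
\item[(iii)] $\vp_{i+1}$ is obtained from $\vp_i$ by a strict replacement, which is forward for even $i$ and backward for odd $i$.
\end{enumerate}
For every $M$, $n$ and $k\ge2$, there is a $\vp$ which needs the largest even $N$ allowed by this bound.

There is also such a sequence, with the bound $N\le n-k-1$ instead, in which $\vp_0=\psi\oplus h\oplus Jh$ as in Proposition \ref{double}(b), with $\psi$ of finite uniton number.
\end{theorem}

\begin{proof}
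By Lemma \ref{leading} and Theorem \ref{criterion}, $P$ is non-zero and nilpotent. So $X\ne0$ and $1\le\nu\le k-1$. By Lemma \ref{replace}, this remains true after rank-preserving replacements of either kind. Starting from $\chi_0=\vp$, apply Proposition \ref{double}(a) for as long as possible. We obtain harmonic maps $\chi_j:M\to G^J_k$ with $e(\chi_j)\ge2j$. By \eqref{ineq},
$$
2j\le e(\chi_j)\le n-2k+\nu\le n-k-1 .
$$
So the process stops after at most $n-k-1$ replacements, at a map of the form given in Proposition \ref{double}(b). Inverting the replacements proves the last statement.

The final map is reducible. Let $\chi_m$ be the first reducible map in the sequence, and suppose that $m\ge1$. Then $\chi_{m-1}$ is not reducible. So $\chi=G''(\chi_{m-1})$ has rank $k$, with $G'(\chi)=\chi_{m-1}$ and $\delta'(\chi)\ge2$. By \eqref{excess}, a rank-preserving Gauss transform changes the excess by $\rho+\nu-k=0$, so $e(\chi)\ge2(m-1)$. Applying \eqref{ineq} to $\chi$ gives $2(m-1)+1\le n-2k$. Thus $N=2m$ satisfies the stated bound, and inverting the first $N$ replacements gives (i)--(iii).

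It remains to prove optimality. We may assume that $j=\lfloor(n-2k+1)/2\rfloor$ is positive. The irreducible representation of $\mathrm{SU}(2)$ of dimension $l$ is real for odd $l$ and quaternionic for even $l$, and its structure map interchanges opposite weight spaces. So its Veronese curve satisfies $Jf_i=f_{l-1-i}$. We compose this curve with a non-constant meromorphic function on $M$ and use Example \ref{ex}.

In the real case, let $l$ be the odd one of $n$ and $n-1$, regard $\R^l$ as a subspace of $\R^n$, and take $I=\{j,j+2,\ldots,l-1-j\}$. In the quaternionic case, let $l=n$, and let $I$ consist of $j,j+2,\ldots,j+k-2$ and their images under $i\mapsto n-1-i$. In both cases $\vp_I$ maps into $G^J_k$, has finite isotropy order, and satisfies $\delta'(\vp_I)=\delta''(\vp_I)=j$.

A reducible map into $G^J_k$ has $\delta'=\delta''=0$. By Lemma \ref{relations}(ii), a rank-preserving replacement can increase $\delta'$ only if it is backward, and then by at most one. The same holds for $\delta''$ and forward replacements. So at least $2j$ replacements are needed to reach $\vp_I$.
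\end{proof}

\begin{remark}
(i) For $k=2$, the two bounds in Theorem \ref{real} agree and $\psi=0$. Then $\vp_0=h\oplus Jh$ is a real or quaternionic mixed pair, and we recover \cite[Theorem 2.13]{PW} and its quaternionic analogue, now with the optimal number of steps. For $k>2$, we do not claim that the second bound $n-k-1$ is optimal.

(ii) The last statement of the theorem can be applied again to $\psi$, until we reach the zero bundle or a map of infinite isotropy order.

(iii) The hypothesis of finite isotropy order, also made in \cite{PW}, cannot be omitted. For $k=1$, a reducible real harmonic map is constant, and rank-preserving replacements leave a constant map unchanged. So the Veronese immersion $S^2\to\R P^4$ cannot be reached.
\end{remark}

\end{document}
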